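# Dynamic Programming over Path Decompositions Is Optimal in the Model That Refuted the ETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Primal Pathwidth SETH (pw-SETH) of Lampis asserts that 3-SAT cannot be solved in time $(2-\varepsilon)^{\mathrm{pw}}n^{O(1)}$. It was supported by the SETH and the Set Cover Conjecture, both of which have since fallen, together with the ETH. The new tool is the *signed network sum*: an instance is written as a linear combination of tensor networks, and each network is contracted in its own order. This evades lower bounds that examine a single separator.

We prove unconditionally that signed network sums cannot refute the pw-SETH. In more detail:

1. On formulas of size polynomial in pw, a signed network sum for SAT has cost $\Omega(2^{\mathrm{pw}})$. We also obtain the optimal bases $2$, $q$ and $3$ for counting independent sets, list $q$-colorings and annotated dominating sets.
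2. For constraint satisfaction, the bound extends to arbitrary arithmetic circuits with up to $2^{n^{1-\delta}}$ shapes of parse trees, where $n$ is the number of constraints.
3. For recursive circuits, which treat large domains digit by digit, we prove a bound of $q^{\mathrm{pw}-2-o(1)}$ on a fixed graph, with no limit on the number of shapes.

These results concern algebraic algorithms. The pw-SETH for unrestricted algorithms remains open.

## 1 Introduction

### 1.1 Background and Motivation

Can the textbook dynamic programming (DP) algorithms over path decompositions be improved? Lokshtanov, Marx, and Saurabh [LMS18] gave the first tight negative answers, assuming the SETH. Lampis [Lam25] then showed that many such lower bounds are equivalent to a single statement.

**Conjecture (pw-SETH).** For no $\varepsilon>0$ can 3-SAT be decided in time $(2-\varepsilon)^{\mathrm{pw}}n^{O(1)}$, given a path decomposition of the primal graph of width pw.

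The evidence was that the conjecture follows from each of the SETH, the Set Cover Conjecture, and the $k$-Orthogonal Vectors Assumption. Much of this evidence is gone. The ETH, and with it the SETH, was refuted in October 2026 [Ant26, Ope26]. The Set Cover Conjecture, in its original form with bounded set size, followed [CMZ26, KKN26]. So did the Hyperclique and Max-3-SAT Hypotheses [ALPPW26, CIMY26, Fis26].

The refutation of the ETH already beats DP. A 3-CNF formula with $m$ clauses can be solved in time $2^{O(m/\sqrt{\log m})}$ [Ant26], which is $2^{o(\mathrm{pw})}$ when $m=O(\mathrm{pw})$. Majdoddin [Maj26] formalized this algorithm as a model of computation called *Signed Network Sums*.

The following identity on four bits shows where the power of the model comes from:

$$[a=c]\,[b=d]=(b-a)(d-c)+[a=d]\,[b=c].$$

As a matrix, the left side has rank 4 across both cuts $ab|cd$ and $ad|bc$. Each summand on the right has rank 1 across one of them. Thus a function may need large tables in each of several orders of evaluation, and still be a sum of terms that need only small tables, each in its own order.

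It is therefore natural to ask whether the pw-SETH will be the next to fall, or whether something protects it from this technique.

### 1.2 Summary of results

We show that it is protected. The algorithms we consider are *oblivious*. They may depend in any way on the *skeleton* of an instance, that is, on its graph and on the scopes of its constraints. The contents of the constraints (signs of literals, lists, table entries) are their inputs.

A signed network sum computes a sum of terms, each evaluated along its own binary tree over the inputs. The *width* of a term measures the largest table in its tree. The *cost* is at least the number of terms and at least every width. Section 2 gives the definitions.

**Signed network sums.** We treat the following problems, each with a base $q$. The field is arbitrary except in (d).

- **(a)** SAT, with $q=2$. The algorithm outputs either a value that is nonzero exactly on satisfiable formulas, or the number of solutions read in the field. This includes parity.
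- **(b)** Counting the solutions of a binary CSP over $[q]$.
- **(c)** Counting independent sets, with $q=2$. The input says which vertices are deleted.
- **(d)** Counting list colorings with $q\ge3$ colors, in characteristic zero. The inputs are the lists.
- **(e)** Counting annotated dominating sets, with $q=3$. The input may delete a vertex, force it into or out of the set, or exempt it from being dominated.

DP solves each of them in time $q^{\mathrm{pw}}$ times a polynomial. Call $n$ *admissible* if it is a multiple of $3200k^4$.

**Theorem 1.** There are absolute constants $c,C>0$ with the following property. For each problem above, each $k\ge3$ and each admissible $n\ge Ck^9$, there is a skeleton of size $O(n)$ and pathwidth at most $k+3$ on which every signed network sum has

- a term of width greater than $q^k/2$, or
- more than $2^{cn/k^9}$ terms.

In particular, for some $n=O(k^{10}\log q)$ the cost is at least $q^k/2$.

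For SAT, the same holds for randomized algorithms that output zero on every unsatisfiable formula and a nonzero value with probability at least $1/2$ on every satisfiable one.

So, for fixed $q$, the tables of the standard DP are optimal in this model up to a constant factor. Shrinking them further requires a number of terms that is exponential in the *length* of the decomposition.

**Circuits with few shapes.** A circuit can share work between terms, so it can have many more evaluation orders than gates. For a graph $H$, the partition function over the domain $[q]$ is

$$Z_H=\sum_{\sigma:V(H)\to[q]}\ \prod_{v\in V(H)}U_v(\sigma_v)\prod_{uv\in E(H)}T_{uv}(\sigma_u,\sigma_v).$$

We view it as a polynomial in the entries of the tables $U_v,T_{uv}$. The *shape* of a parse tree records how it brackets the tables.

**Theorem 2.** For $k,n$ as in Theorem 1 there is a graph $H$ with $2n$ vertices and pathwidth at most $k+1$ such that every arithmetic circuit for $Z_H$ has more than $q^k/2$ gates or uses more than $2^{cn/k^9}$ shapes.

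Taking $n$ to be a large power of $k$ allows $2^{n^{1-\delta}}$ shapes, for any fixed $\delta>0$. There are only $2^{O(n\log n)}$ shapes in total.

**Recursive circuits.** Fast algebraic algorithms usually take tensor powers of a fixed identity. Writing $q=q_0^M$, their intermediate values factor over the $M$ digits, or are sums of a few such products. We call the number of products needed the *digit rank*. For such algorithms the number of shapes is irrelevant.

**Theorem 3.** For every $k\ge3$ there are a graph $H$, with $O(k^4\log k)$ vertices and pathwidth at most $k+1$, and an integer $M_0$, with the following property. If $q=q_0^M$ with $q_0\ge2$ and $M\ge M_0$, then every set-multilinear circuit of digit rank $\beta$ for $Z_H$ has at least $q^{k-1}/\beta^3$ product gates.

Theorem 3 addresses the regime of fixed pathwidth and growing domain, in which Lampis also gives equivalent forms of the conjecture.

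### 1.3 Overview of techniques

The hard skeleton is a long strip with $k$ lanes and a row of *ports*. By fixing inputs, we can join pairs of ports along disjoint directed paths. The function to be computed then becomes a nonsingular matrix, with rows indexed by the values at the tails and columns by the values at the heads.

The *imbalance* of a set of ports is its number of tails minus its number of heads. If a term passes little information across a set with large imbalance, then its matrix has small rank. We need one wiring that exposes all terms at once, although their trees are unrelated and we cannot afford to lose any constant factor in the exponent.

We superimpose two random structures to achieve this.

- *Bundles* of $k$ parallel long paths, all directed the same way. These give imbalance $2k$ to a set that resembles a union of a few intervals.
- Independently directed *short paths* between neighboring ports. These give imbalance at least $2k$ to a set with a ragged boundary.

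Every tree contains many disjoint pieces, each attached to the rest by at most two tree edges. These two edges can carry fewer than $2k$ symbols. Each piece has imbalance at least $2k$ with constant probability, and concentration then allows a union bound over exponentially many trees. For recursive circuits we use a fresh wiring for every digit, so that only the expected imbalance matters.

### 1.4 Previous work

Austrin, Kaski, and Kubjas [AKK22] proved lower bounds for algorithms that contract a single tensor network. Signed network sums can beat these bounds. Majdoddin [Maj26] proves lower bounds for certain subclasses of signed network sums, and observes that nothing beyond the input size is known for the full model at a fixed number of nodes. Theorem 1 covers the full model, with a growing number of nodes. Theorem 3 covers a fixed number of nodes, for recursive algorithms. We know of no earlier tight lower bound in this model.

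Our method belongs to a well-established tradition in algebraic complexity.

- The rank measure is due to Nisan [Nis91] and Nisan and Wigderson [NW97], and its use with random partitions to Raz [Raz09].
- Distributions of partitions that a narrow branching program can realize appear in [DMPY12]. Imbalance with bounded prefix sums is central in [LST21].
- Sums of branching programs in different orders are studied in [AR16, CKSS24].
- Splitting a circuit by the shapes of its parse trees follows [LLS19, FLOS21].

These works aim at superpolynomial bounds. The pw-SETH concerns the exact base of the exponential. Our contribution is a distribution that determines this base against every tree simultaneously.

### 1.5 Discussion and Directions for Further Work

We do not prove the pw-SETH itself, which would imply $\mathrm P\ne\mathrm{NP}$. Two limitations deserve emphasis.

First, obliviousness is essential. Each instance used in our proofs is easy by itself, and what we rule out is one cheap identity that serves all of them. The algorithm of [Ant26] for sparse formulas is oblivious in this sense, while sparsification is not. For the other recent algorithms cited above, we make no claim of formal membership in our models.

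Second, a circuit that makes an independent case distinction in every short stretch of the decomposition may use too many shapes for Theorem 2. Theorem 3 covers it only if it is recursive. A circuit that escapes both theorems would have to be non-recursive and use exponentially many shapes. Dropping the restriction in Theorem 2 would separate VP from VNP. Moreover, Raz and Yehudayoff [RY08] give small circuits that have full rank under all partitions, so a new measure would probably be needed.

Our proof relies on lanes that can be overwritten many times. It says nothing about SAT for CNFs of unbounded width parameterized by the number of variables, or about $k$-Orthogonal Vectors. Whether signed network sums can beat brute force for these problems is a natural next question.

## 2 Preliminaries

Fix a field. A *site* is one input position, ranging over a finite set of values. Examples are the slot of one clause, the list of one vertex, or one 0/1 table.

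For a function $Q$ of all the sites and a set $X$ of sites, let $\operatorname{rk}_X(Q)$ be the least $r$ such that $Q=\sum_{i=1}^r g_ih_i$, where each $g_i$ depends only on $X$ and each $h_i$ only on its complement. This number does not change if we replace $X$ by its complement. It cannot increase if we fix sites or restrict their values.

A *tree* is a rooted binary tree whose leaves are the sites. A *cluster* is the set of leaves below one of its nodes. The function $Q$ has *width at most $W$* if there is a tree such that $\operatorname{rk}_X(Q)\le W$ for all its clusters $X$.

**Definition.** A *signed network sum* for $F$ is an identity $F=Q_1+\dots+Q_N$. Its *cost* is the maximum of $N$ and the widths of the $Q_i$.

This is at least as permissive as the definition in [Maj26]. There, each term is a tensor network contracted along its own tree, and all entries of all intermediate tensors are charged. An intermediate tensor with $W$ entries depends only on its cluster, and the term is linear in it. So the rank across that cluster is at most $W$.

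Our definition does not charge for the contractions themselves, or for any preprocessing of a single site. It therefore includes DP with arbitrary changes of basis, and contraction by fast matrix multiplication.

**Lemma 4.** If $X$ and $Y$ are disjoint, then $\operatorname{rk}_{X\cup Y}(Q)\le\operatorname{rk}_X(Q)\operatorname{rk}_Y(Q)$. If $Y\subseteq X$, the same bound holds for $\operatorname{rk}_{X\setminus Y}(Q)$.

*Proof.* Let $U_X$ be the span of the functions on $X$ obtained from $Q$ by fixing all other sites. Its dimension is $\operatorname{rk}_X(Q)$. Define $U_Y$ in the same way.

For disjoint $X,Y$, linear projections onto $U_X$ and $U_Y$ act on different sites. Hence they commute, and both fix $Q$. So $Q$ is a combination of functions in $U_X\otimes U_Y$, with coefficients that depend on the remaining sites. This proves the first claim.

For the second claim, the complement of $X\setminus Y$ is the disjoint union of $Y$ and the complement of $X$. ∎

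**Lemma 5.** Suppose that $n$ of the sites are designated as ports, and let $2\le m\le n$. Every tree has at least $n/(4m)$ disjoint *pieces*, each of which contains at least $m$ ports and is a cluster or the difference of two nested clusters.

*Proof.* Call a node heavy if its cluster contains at least $m$ ports. Let $\lambda\ge1$ be the number of heavy nodes with no heavy child. Their clusters are disjoint and contain fewer than $2m$ ports each. We take them as pieces.

Exactly $\lambda-1$ nodes have two heavy children. Hence the nodes with exactly one heavy child form at most $2\lambda-1$ maximal paths. Every remaining port lies in a light subtree hanging from one of these paths.

Along each path, greedily collect consecutive light subtrees until they contain at least $m$ ports. Each group has fewer than $2m$ ports and is a difference of nested clusters. Fewer than $m$ ports are left over on each path.

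If there are $t\ge\lambda$ pieces in total, then $n\le2mt+2m\lambda\le4mt$. ∎

We use three standard probabilistic facts.

- If $S$ is a sum of $t$ independent uniform signs, then $\Pr[S=j]\le1/\sqrt t$ for all $j$. Also $\mathbb E|S|\ge\sqrt{t/3}$, by Hölder's inequality and $\mathbb ES^4\le3t^2$.
- Adding an independent variable of mean zero does not decrease an expected absolute value.
- (McDiarmid [McD89].) Let $Y$ be a function of independent variables, such that changing the $i$-th variable changes $Y$ by at most $c_i$. Then $\Pr[Y\le\mathbb EY-a]\le\exp(-2a^2/\sum_i c_i^2)$.

## 3 Strips and Wirings

In this section we define the hard skeleton and isolate the one property that we need from each problem.

The *strip* $H_{k,n}$ has vertices $a_1,\dots,a_n,b_1,\dots,b_n$ and all edges of the forms

$$a_va_{v+k},\qquad a_vb_v,\qquad b_vb_{v+1}.$$

For $v=1,\dots,n$ take the two bags

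$$\{a_{v-k},\dots,a_v,b_{v-1}\},\qquad\{a_{v-k+1},\dots,a_v,b_{v-1},b_v\},$$

omitting nonpositive indices. This is a path decomposition of width $k+1$. Subdividing edges any number of times raises the pathwidth by at most 2.

Each of our functions has $n$ designated sites, the *ports*, which we identify with $b_1,\dots,b_n$. A *wiring* $\mu$ is a collection of vertex-disjoint directed paths in $H_{k,n}$, each joining two distinct ports. We write $|\mu|$ for the number of paths. For a set $X$ of sites, put

$$w_\mu(X)=\#\{\text{tails of }\mu\text{ in }X\}-\#\{\text{heads of }\mu\text{ in }X\}.$$

A *$\mu$-matrix* of a function $F$ is obtained by fixing every site that is not an end of a path, and restricting every end to $q$ values. Rows are indexed by the values at the tails, and columns by the values at the heads. It is a square matrix of order $q^{|\mu|}$.

We call $F$ *$q$-universal* if it has a nonsingular $\mu$-matrix for every wiring $\mu$.

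**Lemma 6.** For every set $X$ of sites, every $\mu$-matrix of $Q$ has rank at most

$$\operatorname{rk}_X(Q)\cdot q^{|\mu|-|w_\mu(X)|}.$$

*Proof.* It suffices to treat one product $gh$, with $g$ depending on $X$ and $h$ on its complement. Its matrix is the Kronecker product of the matrices of $g$ and $h$.

Suppose that $X$ contains $t$ tails and $t'$ heads. The matrix of $g$ has $q^{t'}$ columns, and that of $h$ has $q^{|\mu|-t}$ rows. So the rank is at most $q^{|\mu|-(t-t')}$. Exchanging rows and columns gives the bound with the opposite sign. ∎

**Lemma 7.** Each of the problems (a)–(e) is $q$-universal on a skeleton given by $H_{k,n}$, with each edge subdivided at most three times.

*Proof.* Fix a wiring. In each case the port $b_v$ is the site at the vertex $b_v$.

**(a)** The variables are the vertices of $H_{k,n}$. Each vertex $x$ has a slot, which is empty or holds one of the unit clauses $x$, $\neg x$. Each edge $xy$ has two slots, one for each of the clauses $(x\vee\neg y)$ and $(\neg x\vee y)$, and either slot may be empty.

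Fill both slots of every edge on a path, and leave the other edge slots empty. Leave the slots of inner path vertices empty, and put a positive unit clause at every vertex outside the paths. Let each end range over its two unit clauses.

The formula has exactly one solution if the two ends of every path agree, and no solution otherwise. So the matrix is diagonal with nonzero diagonal entries.

**(b)** Use the equality table on path edges and the all-ones table on other edges. Use the all-ones table at inner path vertices, and fix each vertex outside the paths to one value. Let each end range over the indicators of the $q$ values. The matrix is the identity.

**(c)** Subdivide every edge once, and delete all vertices outside the subdivided paths. What remains is a disjoint union of paths, since every unused edge has lost its middle vertex. Let each end be present or deleted.

Write $f_j$ for the number of independent sets of a path on $j$ vertices. The matrix is a Kronecker product with one factor

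$$\begin{pmatrix}f_\ell&f_{\ell-1}\\ f_{\ell-1}&f_{\ell-2}\end{pmatrix}$$

for each path, where $\ell$ is its number of vertices. The $f_j$ are Fibonacci numbers, so each determinant is $\pm1$ by Cassini's identity.

**(d)** Subdivide every edge three times. Give the list $\{1\}$ to the middle vertex of each unused edge, singleton lists to the ends of the paths, and full lists to all other vertices.

Sum over the colors of the two neighbors of each such middle vertex. This gives each endpoint of the unused edge the weight $q-1$ if its color is 1, and $q-2$ otherwise. Both weights are positive.

Up to a positive constant, the matrix is therefore a Kronecker product over the paths. Each factor is a product of positive diagonal matrices and copies of $J-I$, where $J$ is the all-ones matrix. All of these are nonsingular in characteristic zero.

**(e)** Use the same graph and the same deletions as in (c). Scan a path from one end, and give each vertex a state:

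- S, if it is selected;
- D, if it is unselected and needs nothing further;
- U, if it is unselected and must be dominated by the next vertex.

The permitted transitions are S→S, S→D, D→S, D→U and U→S. The transition matrix has determinant 1.

Let each end be forced in, forced out, or forced out and exempt. At the first vertex these choices give the vectors $e_S,e_U,e_D$. At the last vertex they give $e_S,e_D,e_D+e_U$. Both triples are bases, so every path contributes a nonsingular factor. ∎

## 4 A Random Wiring

We now construct a distribution on wirings under which every large set of ports is likely to be unbalanced. Fix $k\ge3$ and put

$$T=400k^2,\qquad B=4kT,\qquad m=4kB,\qquad n=2kBL,$$

where $L\ge2$ is an integer. Divide the ports into *blocks* of $2k$ consecutive ports, each with a left and a right half. Divide the blocks into $L$ *windows* of $B$ consecutive blocks.

All the following choices are uniform and independent.

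1. **Markers.** In each window $j$, choose one block $r_j$.
2. **Bundles.** For each $j<L$, choose a sign $\xi_j$. For $i\in[k]$, join the $i$-th port of the right half of $r_j$ to the $i$-th port of the left half of $r_{j+1}$. The indices $u,v$ of these ports are congruent modulo $k$, so we can use the path $b_u,a_u,a_{u+k},\dots,a_v,b_v$. Direct all $k$ paths to the right if $\xi_j=1$, and to the left otherwise.
3. **Short paths.** For each block, choose one of the pairings $(1,2),(3,4),\dots$ and $(2,3),(4,5),\dots$ of its consecutive ports, and choose a direction for every pair. If the block is not a marker, use these pairs as paths with one edge.

Different paths of one bundle use different residues modulo $k$. Consecutive bundles end and begin in different halves of a marker. Short paths avoid the markers and the vertices $a_v$. Hence the result is a wiring $\mu$, and we write $w=w_\mu$.

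**Lemma 8.** Let $X$ be a set of ports.

1. If $|X|\ge m$ and $X$ avoids the first and last windows, then $\Pr[w(X)\ge2k]\ge1/20$.
2. If $n/3\le|X|\le2n/3$ and $L\ge4\ln(8k)$, then $\mathbb E|w(X)|\ge k-1/2$.

*Proof.* Call a block *mixed* if it meets both $X$ and its complement, and let $I$ be the number of mixed blocks.

Condition on the markers and the pairings. Then

$$w(X)=\sum_{j<L}c_j\xi_j+S,$$

where $c_j$ is the number of ports of $X$ in the right half of $r_j$ minus the number in the left half of $r_{j+1}$. Here $S$ is a sum of $t$ further independent signs, one for each short path with exactly one end in $X$. We distinguish two cases.

**Many mixed blocks: $I\ge T$.** A mixed block has two consecutive ports on opposite sides of $X$. They form a short path with probability $(1-1/B)/2\ge0.49$.

The number of mixed blocks that contribute to $t$ lies between $0$ and $I$, and has mean at least $0.49I$. It is therefore at least $I/4$ with probability at least $(0.49-0.25)/0.75>1/4$. In that event $t\ge100k^2$.

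The sum $S$ takes at most $2k$ values in the open interval $(-2k,2k)$. So, in the same event,

$$\Pr[|S|<2k]\le\frac{2k}{\sqrt t}\le\frac15,\qquad\text{and hence}\qquad\Pr[S\ge2k]\ge\frac25.$$

Independently, $\sum_j c_j\xi_j\ge0$ with probability at least $1/2$. This gives $\Pr[w(X)\ge2k]\ge\frac14\cdot\frac25\cdot\frac12=\frac1{20}$. We also have

$$\mathbb E|w(X)|\ge\tfrac14\sqrt{100k^2/3}>k.$$

Both claims hold in this case.

**Few mixed blocks: $I<T$.** The probability that some marker is mixed is at most $I/B\le1/(4k)$.

Suppose that $z$ blocks are contained in $X$. The markers are independent, so the probability that none of these blocks is a marker is at most $e^{-z/B}$.

When no marker is mixed, let $\chi_j\in\{0,1\}$ indicate whether $r_j\subseteq X$. Then $c_j=k(\chi_j-\chi_{j+1})$.

For the first claim, $X$ meets at least $2B$ blocks, so $z\ge2B-T\ge B$. With probability at least $1-1/12-1/e>1/2$, no marker is mixed and some $\chi_j$ equals 1. Since $\chi_1=\chi_L=0$, at least two coefficients then have absolute value $k$.

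The two corresponding summands both equal $k$ with probability $1/4$. Independently, the rest of $w(X)$ is nonnegative with probability at least $1/2$. The total probability is at least $1/16$.

For the second claim, $X$ and its complement each contain at least $BL/3-T\ge BL/4$ blocks. So, with probability at least

$$1-\frac1{4k}-2e^{-L/4}\ge1-\frac1{2k},$$

no marker is mixed and both values occur among the $\chi_j$. Then some $|c_j|$ equals $k$, and the conditional expectation of $|w(X)|$ is at least $k$. Thus $\mathbb E|w(X)|\ge k-1/2$. ∎

## 5 Signed Network Sums and Circuits with Few Shapes

Theorems 1 and 2 both follow from the next statement.

**Lemma 9.** There are absolute constants $c,C>0$ such that the following holds for admissible $n\ge Ck^9$. Let $F$ be a sum of $N\le2^{cn/k^9}$ functions, each of width at most $q^k/2$. With probability at least $9/10$ over $\mu$, every $\mu$-matrix of $F$ has rank at most $q^{|\mu|}/10$.

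*Proof.* Fix one term $Q$ and its tree. Lemma 5 gives at least $n/(4m)$ disjoint pieces. The first and last windows together contain $m$ ports, so at most $m$ pieces meet them. Discard these pieces. We have $m=O(k^4)$, so for large $C$ at least $n/(8m)$ pieces remain.

Let $Y$ be the number of remaining pieces $D$ with $w(D)\ge2k$. We first show that a large value of $Y$ forces small rank, and then that $Y$ is almost always large.

Let $X$ be the union of these $Y$ pieces. Then $w(X)\ge2kY$, and Lemma 4 gives $\operatorname{rk}_X(Q)\le(q^k/2)^{2Y}$. By Lemma 6, every $\mu$-matrix of $Q$ has rank at most

$$(q^k/2)^{2Y}\,q^{|\mu|-2kY}=4^{-Y}q^{|\mu|}.\tag{1}$$

By Lemma 8, $\mathbb EY\ge n/(160m)$. To apply McDiarmid's inequality, note that $Y$ depends only on which ports are tails and which are heads. Since the pieces are disjoint, changing this information at one port changes $Y$ by at most 1. The independent choices have the following effects.

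- Changing a marker affects at most $4k$ ports, namely those of the old and new marker blocks.
- Changing a sign $\xi_j$ affects $2k$ ports.
- Changing the pairing and directions of one block affects at most $2k$ ports.

The squares of these bounds sum to at most $20k^2L+4k^2BL\le3kn$. Hence

$$\Pr\left[Y<\frac n{320m}\right]\le\exp\left(-\frac{2n}{3k\,(320m)^2}\right)\le2^{-2cn/k^9}$$

for a sufficiently small absolute constant $c$.

By a union bound, $Y\ge n/(320m)$ holds for all $N$ terms, except with probability $2^{-cn/k^9}$. In that event we sum (1) over the terms. Every $\mu$-matrix of $F$ then has rank at most

$$N\,4^{-n/(320m)}\,q^{|\mu|}\le2^{-cn/k^9}q^{|\mu|},$$

after decreasing $c$ if necessary. For large $C$ we have $2^{-cn/k^9}\le1/10$, which completes the proof. ∎

**Proof of Theorem 1.** Take the skeleton from Lemma 7. The function to be computed has a nonsingular $\mu$-matrix for every wiring. By Lemma 9, it is not a sum of at most $2^{cn/k^9}$ terms of width at most $q^k/2$. For a suitable admissible $n=O(k^{10}\log q)$ we have $2^{cn/k^9}\ge q^k$, which gives the bound on the cost.

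Now consider a randomized algorithm for SAT, every outcome of which is such a sum $F$ and vanishes on unsatisfiable formulas. Draw $\mu$, and then draw a uniformly random diagonal entry of the matrix in Lemma 7(a). This produces a satisfiable formula.

For every outcome $F$ this matrix is diagonal, so its rank is its number of nonzero entries. By Lemma 9, $F$ is nonzero on our random formula with probability at most $1/10+1/10$. By averaging, some satisfiable formula is accepted with probability at most $1/5$, a contradiction. ∎

We turn to circuits. Their gates are variables, constants, linear combinations, and products of two gates. We do not assume that they are multilinear.

A *shape* on a nonempty set $X$ of tables is a rooted binary tree with leaf set $X$ and unordered children. For a gate $g$, let $g_\emptyset$ be the constant term of its polynomial. For each shape $\tau$, define $g_\tau$ as follows.

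- If $g$ is a variable and $\tau$ is the single leaf given by its table, then $g_\tau=g$. For all other shapes, and for constant gates, $g_\tau=0$.
- At a linear combination, extend linearly.
- If $g=ff'$ and $\tau$ has children $\tau_1,\tau_2$, then
$$g_\tau=f_\emptyset f'_\tau+f_\tau f'_\emptyset+f_{\tau_1}f'_{\tau_2}+f_{\tau_2}f'_{\tau_1}.$$
The last two summands are omitted if $\tau$ is a leaf.

Thus $g_\tau$ collects the parse trees of $g$ that bracket the tables according to $\tau$. The circuit *uses* a shape $\tau$ on the set of all tables if $o_\tau\ne0$, where $o$ is the output gate.

**Proof of Theorem 2.** Let $H=H_{k,n}$, and consider a circuit for $Z_H$ with $s$ gates.

By induction on the circuit, the sum of $g_\tau$ over all shapes on $X$ is the part of $g$ that is linear in each table of $X$ and involves no other table. Since $Z_H$ is linear in every table, $Z_H=\sum_\tau o_\tau$, where the sum is over the shapes that are used.

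Fix a subtree $\sigma$ of a shape $\tau$, and let $U_\sigma$ be the span of the polynomials $g_\sigma$ over all gates $g$. Its dimension is at most $s$.

We claim that whenever $\tau'$ contains $\sigma$ as a subtree, $g_{\tau'}$ is a combination of elements of $U_\sigma$, with coefficients that depend only on tables outside $\sigma$. This is immediate for $\tau'=\sigma$. Otherwise $\sigma$ lies in one child of $\tau'$, and the claim follows from the recurrence by induction on the circuit.

Hence $o_\tau$ has rank at most $s$ across every cluster of $\tau$. Restricting to 0/1 tables, we obtain a signed network sum for problem (b), with one term of width at most $s$ for each used shape. Lemmas 7 and 9 give the theorem. ∎

## 6 Recursive Circuits

Let $q=q_0^M$ and identify $[q]$ with $[q_0]^M$. The space of tables at a site is then the $M$-th tensor power of the space of one-digit tables.

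A multilinear form $f$ in the tables of a set $X$ is *digitwise* if there are forms $f_1,\dots,f_M$ in the one-digit tables such that

$$f\big((A_{x,1}\otimes\dots\otimes A_{x,M})_{x\in X}\big)=\prod_{i=1}^M f_i\big((A_{x,i})_{x\in X}\big)$$

for all one-digit tables $A_{x,i}$. The *digit rank* of a form is the least number of digitwise forms that sum to it.

In a *set-multilinear* circuit, each gate has a nonempty set of tables as its support. The support of a variable is its own table. Linear combinations join gates of equal support, and products join two gates of disjoint supports.

Write $\partial_g$ for the derivative of the output with respect to the value of the gate $g$. The circuit has *digit rank $\beta$* if every $g$ and every $\partial_g$ has digit rank at most $\beta$.

The standard DP has $\beta=1$. So does the expansion of a tensor power of a fixed identity, if each resulting network is evaluated by ordinary contractions. More generally, consider a form in characteristic zero that is invariant under permuting the digits within each of a bounded number of classes. For fixed $H$ and $q_0$, its digit rank is polynomial in $M$, because symmetric powers have polynomial dimension and are spanned by pure powers.

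**Proof of Theorem 3.** Take $H=H_{k,n}$ with $L=\lceil4\ln(8k)\rceil$, so that $n=O(k^4\log k)$. The ports are the tables $U_{b_v}$. Put $M_0=2n^3$, and call a set of tables *balanced* if it contains between $n/3$ and $2n/3$ ports.

We establish two facts and then combine them by a rank argument.

1. If the circuit has $s$ product gates, then $Z_H$ is a sum of at most $s\beta^3$ products $fh$. In each product, $f$ and $h$ are digitwise forms on a balanced set and on its complement.
2. There are wirings $\mu_1,\dots,\mu_M$ such that $\sum_i|w_{\mu_i}(X)|\ge(k-1)M$ for every balanced set $X$.

For the first fact, call a product gate *central* if its support contains more than $2n/3$ ports, but the support of neither child does. In any parse tree, the gates with more than $2n/3$ ports form a path from the root, and the last gate of that path is central. So every parse tree contains exactly one central gate, and

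$$Z_H=\sum_{g=g'g''\ \text{central}}g'\,g''\,\partial_g.$$

The child with more ports, say $g'$, has balanced support. Expand each of the three factors into at most $\beta$ digitwise forms. A product of digitwise forms on disjoint sets is digitwise, so the first fact follows.

For the second fact, draw the wirings independently from the distribution of Section 4. For a fixed balanced set, each $|w_{\mu_i}(X)|$ lies in $[0,n]$ and has mean at least $k-1/2$, by Lemma 8. By McDiarmid's inequality, the required bound fails with probability at most

$$\exp\big(-M/(2n^2)\big)\le e^{-n}.$$

Only the ports of $X$ matter, and there are at most $2^n$ sets of ports. A union bound proves the second fact.

Now set every table to a tensor product over the digits. In digit $i$, use the one-digit tables that Lemma 7(b) prescribes for the wiring $\mu_i$. Index rows by the values at all tails in all digits, and columns by the values at all heads.

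The form $Z_H$ becomes the identity matrix of order $R=\prod_iq_0^{|\mu_i|}$. A product $fh$ from the first fact, with $f$ supported on $X$, becomes the Kronecker product of the matrices of the forms $f_ih_i$. By Lemma 6 and the second fact, its rank is at most

$$\prod_{i=1}^Mq_0^{|\mu_i|-|w_{\mu_i}(X)|}\le R\,q^{-(k-1)}.$$

Rank is subadditive, so $R\le s\beta^3R\,q^{-(k-1)}$. Therefore $s\ge q^{k-1}/\beta^3$. ∎

## References

- **[AKK22]** P. Austrin, P. Kaski, K. Kubjas. Tensor network complexity of multilinear maps. *Theory of Computing*, 2022.
- **[ALPPW26]** J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082.
- **[Ant26]** Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, 2026.
- **[AR16]** V. Arvind, S. Raja. Some lower bound results for set-multilinear arithmetic computations. *Chicago J. Theoret. Comput. Sci.*, 2016.
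- **[CIMY26]** T. M. Chan, R. Itakura, Z. Ma, Y. Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813.
- **[CKSS24]** P. Chatterjee, D. Kush, S. Saraf, A. Shpilka. Lower bounds for set-multilinear branching programs. CCC 2024.
- **[CMZ26]** L. Chen, Y. Mao, G. Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587.
- **[DMPY12]** Z. Dvir, G. Malod, S. Perifel, A. Yehudayoff. Separating multilinear branching programs and formulas. STOC 2012.
- **[Fis26]** N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880.
- **[FLOS21]** N. Fijalkow, G. Lagarde, P. Ohlmann, O. Serre. Lower bounds for arithmetic circuits via the Hankel matrix. *Computational Complexity*, 2021.
- **[KKN26]** T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927.
- **[Lam25]** M. Lampis. The Primal Pathwidth SETH. SODA 2025. arXiv:2403.07239.
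- **[LLS19]** G. Lagarde, N. Limaye, S. Srinivasan. Lower bounds and PIT for non-commutative arithmetic circuits with restricted parse trees. *Computational Complexity*, 2019.
- **[LMS18]** D. Lokshtanov, D. Marx, S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms*, 2018.
- **[LST21]** N. Limaye, S. Srinivasan, S. Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. FOCS 2021.
- **[Maj26]** R. Majdoddin. Lowered crossover points of Anthropic's subexponential 3-SAT algorithm. arXiv:2610.41622.
- **[McD89]** C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
- **[Nis91]** N. Nisan. Lower bounds for non-commutative computation. STOC 1991.
- **[NW97]** N. Nisan, A. Wigderson. Lower bounds on arithmetic circuits via partial derivatives. *Computational Complexity*, 1997.
- **[Ope26]** OpenAI. The Exponential Time Hypothesis is false. Preprint, 2026.
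- **[Raz09]** R. Raz. Multi-linear formulas for permanent and determinant are of super-polynomial size. *J. ACM*, 2009.
- **[RY08]** R. Raz, A. Yehudayoff. Balancing syntactically multilinear arithmetic circuits. *Computational Complexity*, 2008.
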